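\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\bEnd}{\mathbf{End}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
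\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducible representations and Brauer--Wall classes]{Irreducible representations of smooth connected algebraic supergroups and the Brauer--Wall classes of their endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a smooth connected affine algebraic supergroup over a field $F$ of characteristic not two. We label its irreducible representations over $\bar F$ by half-integral weights, on which the Galois group acts by the $\ast$-action, and deduce the classification over $F$. We determine every division superalgebra of endomorphisms. Its center is the field of definition of the weight, and its Brauer--Wall class is the product of a square root of a Tits class and the class of a Clifford superalgebra. For quasi-reductive supergroups we give closed formulas in terms of the highest weight for any Borel subgroup, which removes both hypotheses from a theorem of Hayashi. For an arbitrary finite dimensional real Lie superalgebra, the answer is given by a sign and a signature modulo eight.
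\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of a connected reductive group over a field $F$ correspond to the orbits of dominant weights under the $\ast$-action of the absolute Galois group $\Gamma$. The endomorphism algebra attached to the orbit of $\lambda$ is a central division algebra over the field of definition of $\lambda$. Its Brauer class, which we call the Tits class of $\lambda$, is obtained by evaluating $\lambda$ on a $2$-cocycle with values in a maximal torus. This picture is due to Cartan \cite{Cartan} for $F=\bR$, and to Borel and Tits \cite{BT,Tits} in general. For smooth connected affine groups, where inseparability intervenes, see Bate and Stewart \cite{BS1,BS2}.

For supergroups, the endomorphisms form a division superalgebra, and the Brauer group is replaced by the Brauer--Wall group \cite{Wall}. From now on, $F$ has characteristic not two, and $k\subset\bar F$ are separable and algebraic closures. Suppose that $\bG$ is quasi-reductive, that is, its even part $G$ is connected reductive. Fix a maximal torus $H\subset G$ and a positive system $\Delta^+$ of roots of $\bG_k$. By Shibata \cite{Shibata}, who extended work of Serganova \cite{Serganova}, the irreducible representations of $\bG_k$ up to parity change are parametrized by a set $X^\flat$ of highest weights. Hayashi studied their descent to $F$ under two hypotheses:
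\begin{enumerate}
\item[(i)] $\Delta^+$ is stable under the $\ast$-action;
\item[(ii)] $H$ fixes no nonzero odd element of the Lie superalgebra of $\bG$.
\end{enumerate}
He proved in \cite[Theorem 1.7]{Hayashi} that the classical picture then persists. Namely, $\Gamma$ acts on $X^\flat$ by the $\ast$-action, irreducible representations have no odd endomorphisms, and the division algebra attached to an invariant weight is given by its Tits class for $G$.

Both hypotheses exclude natural examples. Condition (ii) fails for the queer supergroups, and some real forms of $\GL_{m|n}$ have no positive system satisfying (i). Hayashi treated further cases in \cite[Sections 5 and 6]{Hayashi}: split supergroups, certain forms with trivial $\ast$-action, the real unitary queer supergroups, and basic supergroups of the main type in characteristic zero. In the last case the cocycle is expressed through the action of products of root vectors on a highest weight vector. More recently, Sahi, Salmasian and Serganova \cite{SSS} solved the problem over $\bR$ for a collection of Lie superalgebras which includes the simple ones and their classical variants. They allow arbitrary Borel subalgebras in the basic and queer types.

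In this paper we give one formula for all smooth connected supergroups $\bG$ over all fields of characteristic not two. To state it, choose a cocharacter $\gamma$ of $G_k$ whose centralizer $L$ is solvable and whose conjugacy class is $\Gamma$-stable. The sum of the positive coroots is an example. Let $\bL$ be the centralizer of $\gamma$ in $\bG_k$, let $\fl$ be its Lie superalgebra, and let $X$ be the character group of $L_{\bar F}$. The group $X$ carries a $\ast$-action. For an irreducible representation $V$ of $\bG_{\bar F}$, let $V^\tp$ be the highest eigenspace of $\gamma$, and put
\[\mu(V)=\text{the arithmetic mean of the weights of $L$ in }V^\tp .\]
Write $\Lambda\subset X\otimes\bQ$ for the set of these means.

\begin{thm}[Theorems \ref{thm:class} and \ref{thm:BW}]\label{thmA}
Let $\bG$ be a smooth connected affine algebraic supergroup over $F$.
\begin{enumerate}
\item The set $\Lambda$ is a $\ast$-stable subset of $\frac12X$. Up to parity change, the irreducible representations of $\bG_{\bar F}$ correspond bijectively to the elements of $\Lambda$, and those of $\bG$ to the $\ast$-orbits in $\Lambda$.
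\item Let $W$ be an irreducible representation of $\bG$ attached to $\mu\in\Lambda$. The center of $\bEnd_\bG(W)$ is the field of definition $F_\mu$ of $2\mu$.
\item We have
\[[\bEnd_\bG(W)]=[b_\mu]\,[C(-Q_\mu)]\quad\text{in }\BW(F_\mu).\]
Here $Q_\mu$ is an $F_\mu$-form of the nondegenerate part of the quadratic form $\frac12d\mu([x,x])$ on $\fl_\od$, and $b_\mu$ is a $2$-cocycle whose square is the Tits cocycle of $2\mu$. Both are given in Construction \ref{cons:b}.
\item We have $W\not\cong\Pi W$ if and only if $Q_\mu$ has even dimension and trivial signed discriminant.
\end{enumerate}
\end{thm}

As with $X^\flat$ in \cite{Hayashi}, the set $\Lambda$ is an input. It depends only on $\bG_{\bar F}$ and $\gamma$, and we do not list its elements.

For quasi-reductive supergroups, everything can be read off from the highest weight. For an odd root $\alpha$, let $r_\alpha(\lambda)$ be the rank of the pairing $d\lambda([-,-])$ between the odd root spaces of $\alpha$ and $-\alpha$.

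\begin{thm}[Theorems \ref{thm:hw} and \ref{thm:closed}]\label{thmB}
Let $\bG$ be quasi-reductive, $\Delta^+$ any positive system, and $\gamma$ the sum of the positive coroots of $G$. Let $R^+$ be the set of positive roots orthogonal to $\gamma$, and let $V$ have highest weight $\lambda$.
\begin{enumerate}
\item An explicit sequence of steps $\nu\mapsto\nu-r_\alpha(\nu)\alpha$, one for each $\alpha\in\Delta^+$ with $\langle\alpha,\gamma\rangle<0$, carries $\lambda$ to a weight $\lambda'$ such that
\[\mu(V)=\lambda'-\tfrac12\sum_{\alpha\in R^+}r_\alpha(\lambda')\alpha .\]
\item One may take for $Q_\mu$ the sum of the form coming from the $H$-fixed odd vectors and of trace forms attached to the Galois orbits in $\pm R^+$. Then $b_\mu$ is cohomologous to
\[(\sigma,\tau)\mapsto\lambda'(t_{\sigma,\tau})\prod_{\alpha\in R^+,\ \sigma\ast\alpha\notin R^+}\sigma(d_\alpha(\tau)),\]
where $t$ is the Tits cocycle of $G$ and the $d_\alpha(\tau)$ are determinants of the twisted Galois action on quotients of the odd root spaces.
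\end{enumerate}
\end{thm}

Under (i) alone, the class is the Tits class of $\lambda$ times a Clifford class (Corollary \ref{cor:i}). Without (i), it need not be the product of any Tits class of $G$ and any Clifford class (Example \ref{ex:GL}). Over $\bR$, the formula reduces to a sign and a signature. In this form it applies to the finite dimensional irreducible modules of every finite dimensional real Lie superalgebra (Theorem \ref{thm:real}).

The proof rests on the observation that $\gamma$ always defines a $\ast$-stable parabolic subgroup, even when no Borel subgroup is $\ast$-stable. This reduces the problem to $\bL$, which carries an action of an extension of $\Gamma$ by $L(k)$. A reduction along triangular decompositions defined over $\bR$ is used in \cite{SSS}. In Section \ref{sec:solv} we replace each irreducible representation of $\bL$ by a Clifford module with the same endomorphisms, compatibly with this action. Over $\bC$, the irreducible modules of solvable Lie superalgebras were classified by Kac \cite{Kac} and Sergeev \cite{Sergeev}, and the half-integral shift occurs in Sergeev's twisted induction. For Clifford algebras as primitive quotients in the nilpotent case, see \cite{BM}. We use the technique of induction along ideals familiar from that theory, but we avoid polarizations, since they need not be Galois stable. Section \ref{sec:gen} proves Theorem \ref{thmA}. Sections \ref{sec:qred} and \ref{sec:real} treat the quasi-reductive and real cases.

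\section{Notation}\label{sec:not}

We identify $\Gamma$ with $\Aut(\bar F/F)$. A field in a subscript denotes base change. Representations and modules are graded and finite dimensional, ideals are graded, and semilinear maps are even. We write $\Pi$ for the parity change, and $\Irr_\Pi\bG$ for the set of irreducible representations up to isomorphism and $\Pi$. The superalgebra $\bEnd_\bG(W)$ is spanned by the homogeneous operators which commute with the action according to the sign rule. Tensor products of superalgebras are graded. The \emph{center} of a superalgebra means the set of its even central elements.

A \emph{supergroup} is an affine group superscheme of finite type. It is smooth and connected if its even part is. By \cite{Masuoka}, $\bG\mapsto(G,\fg_\od)$ is an equivalence between supergroups and Harish-Chandra pairs. Such a pair consists of an affine algebraic group $G$ and a $G$-module $\fg_\od$, with an equivariant symmetric bracket $\fg_\od\times\fg_\od\to\fg_\ev=\Lie G$ satisfying $[[x,x],x]=0$. Thus a representation of $\bG$ is a superspace with compatible actions of $G$ and $\fg$. If $G$ is smooth over a separably closed field, its rational points are dense. We use this without comment.

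A $G$-stable subspace $\fs\subset\fg_\od$ defines a subgroup $(G,\fs)$. Restriction to it has the left adjoint
\[\ind N=U(\fg)\otimes_{U(\fg_\ev\oplus\fs)}N,\]
on which $G$ acts diagonally. Let $\ind_mN$ be the span of the elements $x_1\cdots x_jv$ with $j\le m$, $x_i\in\fg_\od$, $v\in N$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded $G$-module is
\begin{equation}\label{eq:gr}
\textstyle\bigwedge(\fg_\od/\fs)\otimes N .
\end{equation}

We use the following facts from \cite{Wall} and \cite[Section 3]{Deligne}. Each class in $\BW(F)$ contains exactly one central division superalgebra, which is purely even if and only if the class lies in $\Br(F)$. A central simple superalgebra $C$ has one simple module up to parity change. If the base field is separably closed, this module stays simple under field extension. For every nonzero $C$-module $S$, we have
\begin{equation}\label{eq:dc}
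C\otimes\bEnd_C(S)\cong\bEnd(S).
\end{equation}
For a nondegenerate quadratic space $(M,q)$, the Clifford superalgebra $C(M)=C(q)$ is defined by $x^2=q(x)$. It is central simple, and $[C(-q)]=[C(q)]^{-1}$. Its class lies in $\Br(F)$ if and only if $q$ has even dimension and trivial signed discriminant, and then it has order at most two. We put $\Spin(M)=\{\pm1\}$ if $\dim M\le1$.

Cochains on $\Gamma$ are locally constant and trivial near the identity. We normalize $H^2(\Gamma,k^\times)\cong\Br(F)$ as in \cite[Section 4.1]{Hayashi}. That is, let $S\ne0$ be a superspace over $k$ with a continuous family of $\sigma$-semilinear bijections $\phi_\sigma$ such that $\phi_\sigma\phi_\tau=b(\sigma,\tau)\phi_{\sigma\tau}$. Then $\Gamma$ acts on $\bEnd_k(S)$ by conjugation, and
\begin{equation}\label{eq:conv}
[\bEnd_k(S)^\Gamma]=[b]\in\Br(F)\subset\BW(F).
\end{equation}
The grading does not affect this class, since the projections onto $S_\ev$ and $S_\od$ are invariant idempotents.

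\section{Solvable case}\label{sec:solv}

In this section, $k$ is any separably closed field of characteristic not two. Let $\bL$ be a supergroup over $k$ whose even part $L$ is smooth, connected and solvable. The character group $X$ of $L_{\bar k}$ is free abelian and is written additively. The \emph{weights} of an $L$-module $V$ are its composition factors over $\bar k$, counted with multiplicity and without regard to parity. Let $\det V\in X$ be their sum, and put $\mu(V)=(\det V)/\dim V$.

\subsection{Clifford models}

\begin{cons}\label{cons:M}
We say that $\mu\in\frac12X$ is defined over $k$ if the character $2\mu$ is. In this case, extend $d\mu=\frac12d(2\mu)$ by zero to a linear form on $\fl$, and put
\[q_\mu(x)=\tfrac12d\mu([x,x])\quad(x\in\fl_\od).\]
This form is $L$-invariant. Let $\fr$ be its radical, and put $M_\mu=\fl_\od/\fr$. Since $L$ is connected, it acts through $\SO(M_\mu)$. Define the double cover
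\[\tilde L=L\times_{\SO(M_\mu)}\Spin(M_\mu).\]
As $X$ is torsion free, there is at most one character $\tilde\mu$ of $\tilde L$ such that
\[\tilde\mu(l,g)^2=(2\mu)(l),\qquad\tilde\mu(1,-1)=-1.\]
\end{cons}

\begin{thm}\label{thm:solv}
Let $V$ be an irreducible representation of $\bL_{\bar k}$, and put $\mu=\mu(V)$.
\begin{enumerate}
\item We have $\mu\in\frac12X$, and $\mu$ determines $V$ up to parity change.
\item The representation $V$ has a $k$-form if and only if $\mu$ is defined over $k$.
\item Let $W\neq0$ be a direct sum of copies of a $k$-form of $V$ and of its parity change. Let a group $\cE\supset L(k)$ act compatibly by semilinear automorphisms on $\bL$ and $W$, extending the natural actions of $L(k)$. Then there is a $C(M_\mu)$-module $S$, with compatible actions of $L$ and $\cE$, such that:
\begin{enumerate}
\item[(a)] $S$ is a direct sum of $L$-stable simple $C(M_\mu)$-modules, each having the same weights as $V$;
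\item[(b)] $\tilde\mu$ exists, and $l$ acts on $S$ as $\tilde\mu(l,g)g$ for every $(l,g)\in\tilde L(k)$;
\item[(c)] there is an $\cE$-equivariant isomorphism $\bEnd_\bL(W)\cong\bEnd_{C(M_\mu)}(S)$.
\end{enumerate}
\end{enumerate}
\end{thm}

We begin with two lemmas over an algebraically closed field.

\begin{lem}\label{lem:dim}
Assume $k=\bar k$. Then $\fl$ is solvable. If $V$ is irreducible, then $\dim V$ is a power of two and $\mu(V)\in\frac12X$.
\end{lem}

\begin{proof}
We use induction on $\dim\fl_\od$. The case $\fl_\od=0$ follows from the Lie--Kolchin theorem. Otherwise, choose an $L$-stable hyperplane $\fs\subset\fl_\od$. The module $\ind k$ has dimension $1|1$, and the kernel of $\fl\to\mathfrak{gl}(\ind k)$ lies in $\fl_\ev\oplus\fs$. Since $\mathfrak{gl}_{1|1}$ is solvable, so is $\fl$.

Let $N\subset V$ be an irreducible subrepresentation for $(L,\fs)$. Then $V$ is a quotient of $\ind N$, and $(\ind N)/N\cong(\fl_\od/\fs)\otimes N$ is irreducible for $(L,\fs)$. Hence $V=N$ or $V=\ind N$. In the second case, $\dim V=2\dim N$ and $\mu(V)=\mu(N)+\frac12\det(\fl_\od/\fs)$.
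\end{proof}

In particular, $\dim V$ is invertible in $k$. Differentiating the determinant gives, for $\mu=\mu(V)$,
\begin{equation}\label{eq:trace}
d\mu(z)=\tr(z|V)/\dim V\qquad(z\in\fl_\ev).
\end{equation}
Below, $\perp$ refers to the polar form $d\mu([x,y])$ of $q_\mu$. We call an $L$-stable ideal $\fn\subset\fl$ \emph{isotropic} if $\fn_\od\subset\fn_\od^\perp$, and \emph{null} if $\fn_\od\subset\fr$. Since $d\mu$ kills $[\fl_\ev,\fl]$, the ideal $\fn$ is isotropic if and only if $d\mu([\fn,\fn])=0$.

\begin{lem}\label{lem:ind}
Assume $k=\bar k$. Let $V$ be irreducible, $\mu=\mu(V)$, and let $\fn$ be an isotropic ideal. Then
\[V'=\{v\in V:\ xv=d\mu(x)v\text{ for all }x\in\fn\}\]
is an irreducible representation of $(L,\fn_\od^\perp)$, and $\ind V'\cong V$. In particular, a null ideal acts on $V$ by the scalars $d\mu$.
\end{lem}

\begin{proof}
The ideal $[\fn,\fn]$ is killed by $d\mu$, so it is null. By induction on the derived length of $\fn$, it acts on $V$ by zero. Thus $\fn_\od$ acts through its exterior algebra, and its common kernel in $V$ is nonzero. This kernel is $L$-stable, so it contains a homogeneous eigenvector of $L$. Let $\chi$ be the restriction to $\fn_\ev$ of the differential of the eigencharacter, extended by zero to $\fn$. It is $L$-invariant. Let $V^\chi\neq0$ be the $\chi$-eigenspace of $\fn$, and put
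\[\fs=\{x\in\fl_\od:\ \chi([\fn_\od,x])=0\}\supset\fn_\od .\]
For $x\in\fl_\od$, $y\in\fn_\od$ and $z\in\fn_\ev$, we have
\begin{equation}\label{eq:comm}
yx=[y,x]-xy,\qquad(z-\chi(z))x=[z,x]+x(z-\chi(z)).
\end{equation}
These identities show that $V^\chi$ is stable under $(L,\fs)$.

Let $N\subset V^\chi$ be a nonzero subrepresentation for $(L,\fs)$. By \eqref{eq:comm} and simultaneous induction on $m$,
\[y\ind_mN\subset\ind_{m-1}N,\qquad(z-\chi(z))\ind_mN\subset\ind_{m-2}N .\]
It follows that $y$ acts on \eqref{eq:gr} by contraction with the linear form $\chi([y,-])$. These forms span the dual of $\fl_\od/\fs$. Hence every nonzero $\fn_\od$-stable subspace of $\ind N$ meets $N$. The map $\ind N\to V$ is therefore injective, and it is surjective since $V$ is irreducible. This holds for every $N$, so comparing dimensions shows that $V^\chi$ is irreducible. Finally, $z-\chi(z)$ is nilpotent on $V$, so $\chi=d\mu|_\fn$ by \eqref{eq:trace}. Thus $V^\chi=V'$ and $\fs=\fn_\od^\perp$.
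\end{proof}

The next lemma describes the situation in which Lemma \ref{lem:ind} gives no equivariant reduction.

\begin{lem}\label{lem:ideal}
Let $\mu\in\frac12X$ be defined over $k$. Let $\cE\supset L(k)$ act semilinearly on $\bL$ and fix $\mu$. Assume that every $\cE$-stable isotropic ideal is null. Then $[\fl_\od,\fl_\od]+\fr$ lies in a null ideal.
\end{lem}

\begin{proof}
The ideals below are all $\cE$-stable by construction. Note that $\cE$-stable subspaces are stable under $\fl_\ev$. Let $\fz$ be the sum of all null ideals, and put
\[\fc=\{x\in\fl_\od:\ [x,\fl_\od]\subset\fz_\ev\}.\]
Then $\fz_\od\subset\fc\cap\fc^\perp$, and $\fz_\ev\oplus(\fc\cap\fc^\perp)$ is an isotropic ideal. Hence $\fc\cap\fc^\perp=\fz_\od\subset\fr$, and consequently $\fl_\od=\fc+\fc^\perp$. The Jacobi identity gives
\[[[\fc^\perp,\fc^\perp],\fc]\subset[\fc^\perp,\fz_\ev]\subset\fz_\od .\]
Therefore $\fj=(\fz_\ev+[\fc^\perp,\fc^\perp])\oplus\fc^\perp$ is an ideal containing $\fz$.

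Suppose $\fj\ne\fz$. Since $\fl$ is solvable, the derived series of $\fj$ provides an ideal $\fk$ of $\fl$ with $\fz\subsetneq\fk\subset\fj$ and $[\fk,\fk]\subset\fz$. For $z\in\fk_\ev$, $y\in\fk_\od$ and $x\in\fl_\od$, we have
\[d\mu([[z,x],y])=-d\mu([x,[z,y]])=0,\]
because $[z,y]\in\fz_\od$. So $\fk_\ev\oplus(\fk_\od\cap\fk_\od^\perp)$ is an ideal. It is isotropic, hence null, and thus $\fk_\ev=\fz_\ev$. This forces $\fk_\od\subset\fc\cap\fj_\od=\fz_\od$, a contradiction. Hence $\fc^\perp=\fz_\od$. We conclude that $\fc=\fl_\od$ and $\fr=\fz_\od$.
\end{proof}

\begin{lem}\label{lem:spin}
Let $\mu\in\frac12X$ be defined over $k$. Let $S$ be a $C(M_\mu)$-module with a compatible action of $L$ and $\mu(S)=\mu$. Assume that $S_{\bar k}$ is irreducible under the two actions together. Then $S$ is simple over $C(M_\mu)$, the character $\tilde\mu$ exists, and $l$ acts as $\tilde\mu(l,g)g$.
\end{lem}

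\begin{proof}
For $(l,g)\in\tilde L$, the operator $g^{-1}l$ commutes with $C(M_\mu)$. These operators therefore form a representation of $\tilde L$, in which $(1,-1)$ acts by $-1$. The group $\tilde L$ is generated by this element and its identity component, which is smooth and solvable. So there is a nonzero eigenspace in $S_{\bar k}$, say for the character $\chi$. It is graded and stable under $C(M_\mu)$ and $L$, hence equal to $S_{\bar k}$. Thus $l=\chi(l,g)g$, and $S$ is simple over $C(M_\mu)$.

The group $\Spin(M_\mu)$ is $\{\pm1\}$, or a torus of rank one acting on $S$ with two opposite weights, or semisimple. In all cases $\det(g|S)^2=1$. The character $\chi^2$ descends to some $\nu\in X$, and taking determinants gives $2\det S=(\dim S)\nu$. Hence $\nu=2\mu$ and $\chi=\tilde\mu$.
\end{proof}

\subsection{Equivariant reduction}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
Lemma \ref{lem:dim} gives $\mu\in\frac12X$. If $V$ has a $k$-form, then $\det V$ is defined over $k$. Since $\dim V$ is a power of two and $k$ is closed under square roots, $2\mu$ maps $L(k)$ into $k$. Hence $\mu$ is defined over $k$.

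For the remaining assertions, we may assume that $\mu$ is defined over $k$, replacing $k$ by $\bar k$ for (1). For (1) and (2) we put $\cE=L(k)$. In (3), the group $\cE$ fixes $\mu$ because it acts on $W$, and (b) follows from (a) by Lemma \ref{lem:spin}. Write $M=M_\mu$. We use induction on $\dim\fl_\od$. The following case distinction depends on $\mu$ and $\cE$, but not on $V$.

\emph{Case I: every $\cE$-stable isotropic ideal is null.} By Lemmas \ref{lem:ideal} and \ref{lem:ind}, $\fr$ acts on $V$ by zero, and $x^2=q_\mu(x)$ on $V$ for $x\in\fl_\od$. So $V$ is a $C(M)_{\bar k}$-module. By Lemma \ref{lem:spin} over $\bar k$, it is simple and $l$ acts as $\tilde\mu(l,g)g$. This proves (1). The Clifford module $V$ has a $k$-form. Every $l\in L(k)$ lifts to $\tilde L(k)$, where $\tilde\mu$ takes values in $k$. So this form is stable under $L(k)$, which proves (2). For (3), take $S=W$. Property (c) holds because $L$ acts through $C(M)$.

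\emph{Case II: some $\cE$-stable isotropic ideal $\fn$ is not null.} Put $\fs=\fn_\od^\perp\subsetneq\fl_\od$ and $\bL'=(L,\fs)$. By Lemma \ref{lem:ind}, $V=\ind V'$ with $V'$ irreducible. By \eqref{eq:gr}, the mean weight of $V'$ is
\[\mu'=\mu-\tfrac12\det(\fl_\od/\fs),\]
which is defined over $k$. The induction hypothesis for $\bL'$ now gives (1) and (2).

We prove (3). The Jacobi identity gives $[[\fs,\fs],\fl_\od]\subset[\fs,\fl_\ev]\subset\fs$. Hence $d\mu'=d\mu$ on $[\fs,\fs]$. If $I$ denotes the image of $\fn_\od$ in $M$, the quadratic space attached to $\bL'$ and $\mu'$ is therefore $M'=I^\perp/I$.

Let $W'\subset W$ be the eigenspace of $\fn$ for $d\mu$. It is stable under $\cE$ and $\bEnd_\bL(W)$, and it is a direct sum of copies of a $k$-form of $V'$ and of its parity change. Since $W=\ind W'$, restriction gives $\bEnd_\bL(W)\cong\bEnd_{\bL'}(W')$. Let $S'$ be the $C(M')$-module attached to $W'$ by the induction hypothesis. Put
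\[S=C(M)\otimes_{C(I^\perp)}S',\]
where the subalgebra $C(I^\perp)$ generated by $I^\perp$ acts on $S'$ through its quotient $C(M')$. The groups $L$ and $\cE$ act diagonally.

Choose a totally isotropic subspace $J\subset M$ dual to $I$. Then
\[C(M)\cong\bEnd({\textstyle\bigwedge}J)\otimes C(M'),\qquad S\cong{\textstyle\bigwedge}J\otimes S'.\]
Thus $S'\mapsto S$ is a Morita equivalence. It preserves simple modules, and the natural map $\bEnd_{C(M')}(S')\to\bEnd_{C(M)}(S)$ is bijective. This map is $\cE$-equivariant, so (c) holds. Finally, a simple summand $S'_1$ of $S'$ as in (a) gives a summand of $S$ with the weights of $\bigwedge(M/I^\perp)\otimes S'_1$. Since $M/I^\perp=\fl_\od/\fs$, these are the weights of $\ind V'=V$. This proves (a).
\end{proof}

\section{General case}\label{sec:gen}

Let $\bG$ be a smooth connected supergroup over $F$, and let $k$ again denote the separable closure of $F$.

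\subsection{Preliminaries}

We first record the descent formalism (cf.\ \cite[Section 3]{Hayashi}) in a form which allows inseparable centers. Let $V$ be an irreducible representation of $\bG_{\bar F}$. The image $A$ of the dual superalgebra of $F[\bG]$ in $\bEnd_{\bar F}(V)$ is finite dimensional over $F$. Let $F(V)\subset\bar F$ be the field of scalars contained in $A$.

\begin{lem}\label{lem:descent}
The superalgebra $A$ is central simple over $F(V)$. Let $W$ be a simple $A$-module.
\begin{enumerate}
\item The assignment $V\mapsto W$ gives a bijection $\Gamma\backslash\Irr_\Pi\bG_{\bar F}\cong\Irr_\Pi\bG$. The stabilizer of the class of $V$ is $\Aut(\bar F/F(V))$.
\item For $F\subset E\subset\bar F$, we have $E(V)=E\cdot F(V)$. If $E$ is separably closed, then $V$ has an $E$-form if and only if $E(V)=E$.
\item The center of $\bEnd_\bG(W)$ is $F(V)$. The space $W$ is an irreducible representation of $\bG_{F(V)}$ with the same endomorphisms. Its base change from $F(V)$ to $k(V)$ is a direct sum of copies of a form of $V$ and of its parity change.
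\end{enumerate}
\end{lem}

\begin{proof}
A nilpotent ideal of $A$ generates a nilpotent ideal of $A\otimes_F\bar F$, so it kills $V$. Even central elements of $A$ are scalars by Schur's lemma. Hence $A$ is simple with center $F(V)$. Up to parity change, the composition factors of $W\otimes_F\bar F$ are the simple modules of the central simple superalgebras $A\otimes_{F(V),\iota}\bar F$, one for each $F$-embedding $\iota$ of $F(V)$. The group $\Gamma$ permutes these embeddings transitively. Conversely, an irreducible representation of $\bG$ arises in this way from any composition factor of its base change. This proves (1). The image of $A\otimes_FE$ in $\bEnd_{\bar F}(V)$ is the central simple superalgebra $A\otimes_{F(V)}(E\cdot F(V))$. Now (2) and (3) follow from the facts recalled in Section \ref{sec:not}.
\end{proof}

\begin{defn}
A cocharacter $\gamma$ of $G_k$ is \emph{admissible} if its centralizer $L$ is solvable and all its Galois conjugates are $G(k)$-conjugate to it.
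\end{defn}

Admissible cocharacters exist. Indeed, let $H$ be a maximal torus of $G$ defined over $F$. Then $H_{\bar F}$ is identified with a maximal torus of the maximal reductive quotient of $G_{\bar F}$, whose Weyl group is $N_G(H)(k)/Z_G(H)(k)$. The group $\Gamma$ permutes the positive systems of this quotient, and the Weyl group permutes them transitively. So the sum of the positive coroots is admissible.

Fix an admissible $\gamma$. By \cite[Proposition 2.1.8]{CGP}, $L$ is smooth and connected, and multiplication $U^-\times L\times U^+\to G_k$ is an open immersion. Here $U^\pm$ is the smooth subgroup contracted by $\pm\gamma$. Let $\fl_\od$ be the $\gamma$-fixed part of $\fg_\od\otimes k$, and put $\bL=(L,\fl_\od)$. The cocharacter $\gamma$ grades every representation $W$. If $W\neq0$, its nonzero component $W^\tp$ of highest degree is a representation of $\bL$.

\begin{lem}\label{lem:top}
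Let $k\subset E\subset\bar F$. Let $W$ be a direct sum of irreducible representations of $\bG_E$ with the same highest degree. Then the top component of each summand is irreducible for $\bL_E$, and restriction gives an isomorphism $\bEnd_{\bG_E}(W)\cong\bEnd_{\bL_E}(W^\tp)$.
\end{lem}

\begin{proof}
Let $B'\subset\bEnd_E(W)$ be the algebra generated by $G(E)$ and $\fg_\od\otimes E$. It is spanned by the products $x_1\cdots x_mg$ with $x_i$ odd and $g\in G(E)$. By density, the span of $G(E)$ contains the image of $\fg_\ev$, and it equals the span of $U^-(E)L(E)U^+(E)$. We move the factor in $U^-(E)$ to the left and reorder the odd factors, at the cost of terms with smaller $m$. By induction on $m$, the algebra $B'$ is spanned by the products
\[u^-x_1\cdots x_m\,l\,u^+\qquad(u^\pm\in U^\pm(E),\ l\in L(E)),\]
in which the $x_i$ are homogeneous of nondecreasing degrees.

The projection $p$ onto $W^\tp$ lies in the span of $\gamma(E^\times)$. We have $pu^-=p=u^+p$. Moreover, $px=0$ if $x$ has negative degree, and $xp=0$ if $x$ has positive degree. Hence $pB'p$ is generated by the actions of $L(E)$ and $\fl_\od\otimes E$ on $W^\tp$.

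Adjoin the parity operator to $B'$ to obtain an algebra $B$. It is semisimple as an ordinary algebra, and $p$ kills none of its simple modules. So multiplication by $p$ is an equivalence from $B$-modules to $pBp$-modules. This proves the irreducibility and the assertion on even endomorphisms. For the odd ones, apply the same argument to $W\oplus\Pi W$.
\end{proof}

\subsection{Classification}

Let $\cE$ be the stabilizer of $\gamma$ in $G(k)\rtimes\Gamma$. By admissibility, it is an extension of $\Gamma$ by $L(k)$. Choose a cochain $(n_\sigma)$ in $G(k)$ such that $e_\sigma=n_\sigma\sigma\in\cE$, and put
\[t_{\sigma,\tau}=e_\sigma e_\tau e_{\sigma\tau}^{-1}=n_\sigma\,\sigma(n_\tau)\,n_{\sigma\tau}^{-1}\in L(k).\]
We call $t$ the \emph{Tits cocycle}. The group $\cE$ acts semilinearly on $\bL$. It acts through $\Gamma$ on the character group $X$ of $L_{\bar F}$, and we call this the $\ast$-action. For reductive $G$, it is the usual one.

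For $\mu\in\frac12X$, let $\Gamma_\mu$ be its stabilizer. Let $k_\mu$ be the smallest extension of $k$ over which $2\mu$ is defined. It is generated by the values of $2\mu$ on $L(k)$, and it is stable under $\Gamma_\mu$. We define
\[F_\mu=(k_\mu)^{\Gamma_\mu}.\]
If $F$ is perfect or $G$ is reductive, then $k_\mu=k$. For an irreducible representation $V$ of $\bG_{\bar F}$, we write $\mu(V)$ for $\mu(V^\tp)$, as in the introduction.

\begin{thm}\label{thm:class}
The map $V\mapsto\mu(V)$ is a $\Gamma$-equivariant injection $\Irr_\Pi\bG_{\bar F}\to\frac12X$. If $\Lambda$ denotes its image, then $\Irr_\Pi\bG\cong\Gamma\backslash\Lambda$. Moreover, $F(V)=F_{\mu(V)}$ and $k(V)=k_{\mu(V)}$.
\end{thm}

\begin{proof}
Put $\mu=\mu(V)$. By Lemma \ref{lem:top}, $V^\tp$ is irreducible, so $\mu\in\frac12X$. If $\mu(V_1)=\mu$, then $V^\tp$ and $V_1^\tp$ agree up to parity change by Theorem \ref{thm:solv} (1). In particular, they have the same degree. Lemma \ref{lem:top} for $V\oplus V_1$ shows that $V$ and $V_1$ agree up to parity change. The twists of $V$ by $\sigma$ and by $e_\sigma$ are isomorphic, and $e_\sigma$ fixes $\gamma$. This gives the equivariance, and Lemma \ref{lem:descent} (1) gives the bijection.

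Let $W$ be the irreducible representation of $\bG_k$ attached to $V$. Up to parity change, all composition factors of $W\otimes_k\bar F$ equal $V$. By Lemma \ref{lem:top}, $W^\tp$ is the irreducible representation of $\bL$ attached to $V^\tp$, and it has the same endomorphisms as $W$. So the purely inseparable extensions $k(V)$ and $k(V^\tp)$ of $k$ are isomorphic, hence equal. The latter is $k_\mu$, by Lemma \ref{lem:descent} (2) and Theorem \ref{thm:solv} (2) applied to the fields between $k$ and $\bar F$. Thus $k_\mu=k\cdot F(V)$ is the separable closure of $F(V)$. Its Galois group over $F(V)$ is $\Gamma_\mu$ by Lemma \ref{lem:descent} (1). Hence $F(V)=F_\mu$.
\end{proof}

\subsection{The Brauer--Wall class}

Fix $\mu\in\Lambda$. We apply Construction \ref{cons:M} over $k_\mu$, and write $M=M_\mu$. The character $\tilde\mu$ exists by Theorem \ref{thm:solv}. In this subsection, $\sigma$ and $\tau$ run through $\Gamma_\mu$. Each $e_\sigma$ acts on $M$ by a semilinear isometry.

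\begin{cons}\label{cons:b}
Choose an $F_\mu$-form $Q_\mu$ of the quadratic space $M$, with Galois action $(s_\sigma)$, such that
\[g_\sigma=e_\sigma s_\sigma^{-1}\in\SO(M)\quad\text{for all }\sigma .\]
Such a form exists. Indeed, $L$ acts trivially on the top exterior power of $M$, so the $e_\sigma$ define a Galois action on this line. Let $\omega$ be a nonzero fixed vector. If $M\ne0$, choose an orthogonal basis with $x_1\wedge\dots\wedge x_d=\omega$ and $q_\mu(x_i)=1$ for $i>1$. Then $q_\mu(x_1)\in F_\mu$, and the $F_\mu$-span of this basis has the required property.

Lift $(g_\sigma)$ to a cochain $(\tilde g_\sigma)$ in $\Spin(M)(k_\mu)$. The element
\[\tilde t_{\sigma,\tau}=\tilde g_\sigma\,s_\sigma(\tilde g_\tau)\,\tilde g_{\sigma\tau}^{-1}\]
has the same image in $\SO(M)$ as $t_{\sigma,\tau}$. We define
\[b_\mu(\sigma,\tau)=\tilde\mu(t_{\sigma,\tau},\tilde t_{\sigma,\tau}).\]
By the definition of $\tilde\mu$, we have $b_\mu(\sigma,\tau)^2=(2\mu)(t_{\sigma,\tau})$.
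\end{cons}

The lifting to $\Spin(M)$ is modelled on Springer's cohomological description of the Hasse--Witt invariant \cite{Springer}.

\begin{thm}\label{thm:BW}
Let $W$ be an irreducible representation of $\bG$ attached to $\mu$. Then $\bEnd_\bG(W)$ has center $F_\mu$, the cochain $b_\mu$ is a cocycle, and
\[[\bEnd_\bG(W)]=[b_\mu]\,[C(-Q_\mu)]\quad\text{in }\BW(F_\mu).\]
Moreover, $W\not\cong\Pi W$ if and only if $Q_\mu$ has even dimension and trivial signed discriminant.
\end{thm}

\begin{proof}
Put $D=\bEnd_\bG(W)$. By Theorem \ref{thm:class} and Lemma \ref{lem:descent} (3), its center is $F_\mu$, and we may replace $F$ by $F_\mu$. Then $k_\mu=k$ and $\Gamma_\mu=\Gamma$. Furthermore, $W_k$ is a direct sum of copies of a $k$-form of $V$ and of its parity change, where $\mu(V)=\mu$.

The group $G(k)\rtimes\Gamma$ acts semilinearly on $W_k$ and commutes with $D$. Its subgroup $\cE$ preserves $W_k^\tp$. Let $S$ be the Clifford module which Theorem \ref{thm:solv} (3) attaches to $W_k^\tp$ and $\cE$. It is built from $W_k$ and $\fl$ by taking subspaces, quotients and tensor products, so the $e_\sigma$ act continuously on it. Lemma \ref{lem:top} and property (c) give
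\begin{equation}\label{eq:D}
D\otimes_Fk\cong\bEnd_\bL(W_k^\tp)\cong\bEnd_{C(M)}(S),
\end{equation}
and the resulting action of $D$ on $S$ commutes with $\cE$.

Consider the semilinear operators $\phi_\sigma=\tilde g_\sigma^{-1}e_\sigma$ on $S$. They commute with $D$, because $\tilde g_\sigma$ is an even element of $C(M)$. They also satisfy $\phi_\sigma c\,\phi_\sigma^{-1}=s_\sigma(c)$ for $c\in C(M)$. Hence
\[e_\sigma e_\tau=\tilde g_\sigma s_\sigma(\tilde g_\tau)\,\phi_\sigma\phi_\tau=\tilde t_{\sigma,\tau}\,\tilde g_{\sigma\tau}\,\phi_\sigma\phi_\tau .\]
On the other hand, property (b) gives
\[e_\sigma e_\tau=t_{\sigma,\tau}e_{\sigma\tau}=b_\mu(\sigma,\tau)\,\tilde t_{\sigma,\tau}\,\tilde g_{\sigma\tau}\,\phi_{\sigma\tau}.\]
Therefore $\phi_\sigma\phi_\tau=b_\mu(\sigma,\tau)\phi_{\sigma\tau}$, and $b_\mu$ is a cocycle.

By \eqref{eq:dc} and \eqref{eq:D}, we have $(C(Q_\mu)\otimes_FD)\otimes_Fk\cong\bEnd_k(S)$. Conjugation by $\phi_\sigma$ fixes $C(Q_\mu)$ and $D$ pointwise. Thus
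\[C(Q_\mu)\otimes_FD\cong\bEnd_k(S)^\Gamma,\]
and \eqref{eq:conv} gives the formula. Finally, $W\not\cong\Pi W$ means that $D_\od=0$, that is, $[D]\in\Br(F)$. By the formula, this is equivalent to $[C(Q_\mu)]\in\Br(F)$.
\end{proof}

\begin{cor}\label{cor:central}
Suppose that the $t_{\sigma,\tau}$ act trivially on $M$. Let $Q$ be the $F_\mu$-form of $M$ fixed by the $e_\sigma$. Then $\nu(t_{\sigma,\tau})$ is the same for all weights $\nu$ of $V^\tp$, and
\[[\bEnd_\bG(W)]=[\nu(t_{\sigma,\tau})]\,[C(-Q)].\]
In particular, if $\gamma$ is defined over $F$ and $n_\sigma=1$, the class is $[C(-Q)]$.
\end{cor}

\begin{proof}
Take $s_\sigma=e_\sigma$ and $\tilde g_\sigma=1$. Then $b_\mu(\sigma,\tau)$ is the scalar by which $t_{\sigma,\tau}$ acts on $S$. The weights of $S$ are those of $V^\tp$.
\end{proof}

\section{Quasi-reductive case}\label{sec:qred}

Let $G$ be connected reductive, with a maximal torus $H$ defined over $F$. The roots are the nonzero weights of $H_k$ in $\fg_k$. Let $\Delta^+$ be any positive system. It consists of the roots $\alpha$ with $\langle\alpha,\xi\rangle>0$, for some cocharacter $\xi$ of $H_k$ which is orthogonal to no root. The highest weight of an irreducible representation is its unique weight which maximizes $\langle-,\xi\rangle$.

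We call a cocharacter \emph{strictly dominant} if it is positive on the even roots in $\Delta^+$. Choose $n_\sigma\in N_G(H)(k)$ such that $e_\sigma=n_\sigma\sigma$ preserves the set of these even roots. Thus $n_\sigma$ is the element $w_\sigma^{-1}$ of \cite{Hayashi}. Let $\gamma$ be any strictly dominant cocharacter fixed by the $e_\sigma$. It is admissible, and $L=H_k$.

For a root $\alpha$ and $\lambda\in\frac12X$, let $r_\alpha(\lambda)$ be the rank of the pairing
\[(\fg_k)_{\od,\alpha}\times(\fg_k)_{\od,-\alpha}\to k;\qquad(x,y)\mapsto d\lambda([x,y]).\]
For a strictly dominant cocharacter $\eta$, let $R_\eta$ be the set of roots orthogonal to $\eta$. They are odd. Put $R_\eta^+=R_\eta\cap\Delta^+$ and $R^+=R_\gamma^+$.

\subsection{Highest weights}

List the roots $\alpha\in\Delta^+$ with $\langle\alpha,\gamma\rangle<0$ as $\alpha_1,\dots,\alpha_\ell$, in such a way that the numbers $-\langle\alpha_i,\xi\rangle/\langle\alpha_i,\gamma\rangle$ are nondecreasing. For $\lambda\in X$, put
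\[\lambda_0=\lambda,\qquad\lambda_i=\lambda_{i-1}-r_{\alpha_i}(\lambda_{i-1})\alpha_i,\qquad\lambda'=\lambda_\ell .\]
These steps are odd reflections with multiplicities. Compare \cite{PS} in characteristic zero.

\begin{thm}\label{thm:hw}
Let $V$ be an irreducible representation of $\bG_{\bar F}$ of highest weight $\lambda$. Then $\lambda'$ is the $\xi$-highest weight of $V^\tp$, and
\[\mu(V)=\lambda'-\tfrac12\sum_{\alpha\in R^+}r_\alpha(\lambda')\alpha .\]
\end{thm}

\begin{lem}\label{lem:char}
Let $\eta$ be strictly dominant, and let $\bL_\eta$ be its centralizer in $\bG_k$.
\begin{enumerate}
\item For $\beta\in R_\eta$, the form $d\beta$ kills $[\fl_{\eta,\od},\fl_{\eta,\od}]$. In particular, for $\alpha\in R_\eta$, the function $r_\alpha$ is invariant under translation by $\frac12\bZ R_\eta$.
\item An irreducible representation $N$ of $\bL_\eta$ over $\bar F$ has character
\[\ch N=c\,e^\nu\prod_{\alpha\in R_\eta^+}(1+e^{-\alpha})^{r_\alpha(\nu)}\]
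for some $\nu\in X$ and some integer $c\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The even part of $\bL_\eta$ is $H_k$, so two odd weight vectors in $\fl_\eta$ have zero bracket unless their weights are opposite. Let $x,y,z$ be nonzero odd vectors of weights $\alpha,-\alpha,\beta$, where $\alpha=0$ is allowed. If $\beta\ne\pm\alpha$, the Jacobi identity gives $d\beta([x,y])z=0$. If $\beta=\alpha$, then $[x,x]=0$, so
\[0=[[x,x],y]=2[x,[x,y]]=-2\,d\beta([x,y])x.\]
The case $\beta=-\alpha$ is symmetric. This proves (1).

By Theorem \ref{thm:solv}, $N$ has the weights of a simple $C(M)$-module $S$ with a compatible action of $H$, where $M=M_{\mu(N)}$. Write $M=M^-\oplus M_0\oplus M^+$ according to the sign of $\xi$. Then $S\cong\bigwedge M^-\otimes S^+$, where $S^+$ is the subspace killed by $M^+$. The space $S^+$ is simple over $C(M_0)$, which commutes with $H$. So it has a single weight $\nu$. The space $M_{-\alpha}$ has dimension $r_\alpha(\mu(N))$, and it vanishes unless both $\pm\alpha$ are roots. Since $\nu-\mu(N)\in\frac12\bZ R_\eta$, this dimension equals $r_\alpha(\nu)$ by (1).
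\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hw}]
For rational $s\ge0$, a positive multiple of $\eta_s=\xi+s\gamma$ is a strictly dominant cocharacter. The proof of Lemma \ref{lem:top} does not use the Galois condition on $\gamma$. So the top component $N_s$ of $V$ for $\eta_s$ is irreducible, and Lemma \ref{lem:char} applies to it.

The maximum of $\langle-,\eta_s\rangle$ on the weights of $V$ is a piecewise linear function of $s$ with rational break points. If $R_{\eta_s}^+=\emptyset$, it is attained at a single weight. Otherwise, $s=-\langle\alpha_i,\xi\rangle/\langle\alpha_i,\gamma\rangle$ for some $i$, and $R_{\eta_s}^+$ consists of the $\alpha_i$ with this ratio. Just before $s$, the maximum is attained at the $\xi$-highest weight $\nu$ of $N_s$. Just after $s$, it is attained at the $\xi$-lowest weight of $N_s$, which is
\[\nu-\sum_{\alpha\in R_{\eta_s}^+}r_\alpha(\nu)\alpha\]
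by Lemma \ref{lem:char} (2). By Lemma \ref{lem:char} (1), this weight is also obtained by applying the steps for these roots one after another, in any order. At $s=0$, the maximizing weight is $\lambda$. For large $s$, it is the $\xi$-highest weight of $V^\tp$, which therefore equals $\lambda'$. Lemma \ref{lem:char} (2) for $\eta=\gamma$ now gives the mean.
\end{proof}

\begin{rem}
The proof applies to every strictly dominant $\gamma$. If $\gamma$ is orthogonal to no root, then $\lambda'$ is the highest weight for the positive system defined by $\gamma$. Together with the Weyl group of $G$, this relates Shibata's parametrizations for any two positive systems, a question of Oshima recorded in \cite[Section 1]{Hayashi}.
\end{rem}

\subsection{A closed formula for the cocycle}

Keep $V$ and $\lambda$, and put $\mu=\mu(V)$ and $M=M_\mu$. Again $\sigma$ and $\tau$ run through $\Gamma_\mu$. By Lemma \ref{lem:char} (1), we have $q_\mu=q_{\lambda'}$. Let $\Psi$ be the set of nonzero weights of $M$. It is stable under $\Gamma_\mu$ and $-1$, and its positive part is
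\[\Psi^+=\{\alpha\in R^+:\ r_\alpha(\lambda')>0\}.\]
For $\alpha\in\Psi$, the weight space $M_\alpha$ has dimension $r_\alpha=r_\alpha(\lambda')$.

\begin{cons}
The space $M_0$ is a quotient of the $H$-fixed part $\fh_\od\otimes k$ of $\fg_\od\otimes k$. The $e_\sigma$ define a Galois action on it, since $t_{\sigma,\tau}\in H(k)$. Let $Q_0$ be the resulting quadratic space over $F_\mu$.

For an orbit $O$ of $\Gamma_\mu\times\{\pm1\}$ in $\Psi$, let $r_O$ be the common value of $r_\alpha$ on $O$. Let $Q_O$ be the $F_\mu$-space of $\Gamma_\mu$-equivariant maps $a\colon O\to k$, with the trace form
\[a\mapsto\sum_{\alpha\in O\cap\Psi^+}a(\alpha)a(-\alpha).\]

Choose bases $(x_{\alpha,i})_i$ of the spaces $M_\alpha$ such that $d\lambda'([x_{\alpha,i},x_{-\alpha,j}])=\delta_{ij}$. Put $\omega_\alpha=x_{\alpha,1}\wedge\dots\wedge x_{\alpha,r_\alpha}$, and define $d_\alpha(\tau)\in k^\times$ by
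\[e_\tau(\omega_{\tau^{-1}\ast\alpha})=d_\alpha(\tau)\,\omega_\alpha .\]
For $\alpha\in R^+\setminus\Psi^+$, put $d_\alpha(\tau)=1$.
\end{cons}

\begin{thm}\label{thm:closed}
Let $W$ be an irreducible representation of $\bG$ attached to $V$. Put
\[c_\lambda(\sigma,\tau)=\lambda'(t_{\sigma,\tau})\prod_{\alpha\in\Psi^+,\ \sigma\ast\alpha\notin\Psi^+}\sigma(d_\alpha(\tau)).\]
In Construction \ref{cons:b}, one may take for $Q_\mu$ the orthogonal sum of $Q_0$ and of $r_O$ copies of $Q_O$ for each orbit $O$. Then $[b_\mu]=[c_\lambda]$. Hence
\[[\bEnd_\bG(W)]=[c_\lambda]\,[C(-Q_0)]\prod_O[C(-Q_O)]^{r_O}\quad\text{in }\BW(F_\mu).\]
\end{thm}

\begin{proof}
Define a Galois action on $M$ by $s_\sigma=e_\sigma$ on $M_0$ and $s_\sigma(x_{\alpha,i})=x_{\sigma\ast\alpha,i}$. Its fixed space is the stated orthogonal sum. Let $J\subset\SO(M)(k)$ be the group of isometries which are trivial on $M_0$ and preserve each $M_\alpha$. Then $g_\tau\in J$ and $\det(g_\tau|M_\alpha)=d_\alpha(\tau)$. The preimage $\tilde J$ of $J$ in $\Spin(M)(k)$ lies in $C(M_0^\perp)$.

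Let $P\subset\Psi$ be a subset with $\Psi=P\sqcup-P$. In a simple $C(M_0^\perp)$-module, the vectors killed by all $M_\alpha$ with $\alpha\in P$ form a line. The group $\tilde J$ acts on this line by a character $\chi_P$. Write $\chi=\chi_{\Psi^+}$. The line for $P$ is obtained from the line for $\Psi^+$ by applying the elements $\omega_{-\alpha}$ with $\alpha\in\Psi^+\setminus P$. Hence
\[\chi_P(\tilde g)=\chi(\tilde g)\prod_{\alpha\in\Psi^+\setminus P}\det(g|M_\alpha)^{-1}.\]
By transport of structure, $\chi(s_\sigma(\tilde g))=\sigma(\chi_P(\tilde g))$ for $P=\sigma^{-1}\ast\Psi^+$. Therefore
\[\chi(\tilde t_{\sigma,\tau})=\frac{\chi(\tilde g_\sigma)\,\sigma(\chi(\tilde g_\tau))}{\chi(\tilde g_{\sigma\tau})}\prod_{\alpha\in\Psi^+,\ \sigma\ast\alpha\notin\Psi^+}\sigma(d_\alpha(\tau))^{-1}.\]
Let $S$ be the Clifford module attached to $V^\tp$. Its subspace $S^+$ killed by $M^+$ has weight $\lambda'$, by Theorem \ref{thm:hw}. Applying property (b) of Theorem \ref{thm:solv} to $S^+$ gives
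\[\lambda'(t_{\sigma,\tau})=b_\mu(\sigma,\tau)\,\chi(\tilde t_{\sigma,\tau}).\]
Thus $b_\mu$ and $c_\lambda$ differ by a coboundary, and Theorem \ref{thm:BW} applies.
\end{proof}

\begin{cor}\label{cor:i}
Suppose that $\Delta^+$ is $\ast$-stable. Then $\Gamma$ acts on $X^\flat$ by the $\ast$-action, and
\[[\bEnd_\bG(W)]=[\lambda(t_{\sigma,\tau})]\,[C(-Q_0)]\quad\text{in }\BW(F_\lambda).\]
\end{cor}

\begin{proof}
Take for $\gamma$ the sum of the $\ast$-orbit of $\xi$. It is positive on $\Delta^+$. Hence $\ell=0$, $R^+=\emptyset$ and $\mu=\lambda$.
\end{proof}

If moreover $\fh_\od=0$, then $Q_0=0$, and we recover \cite[Theorem 1.7]{Hayashi}.

\begin{ex}\label{ex:GL}
Let $K/F$ be a quadratic extension with norm form $\Nm$, and let $B$ be a central simple $F$-algebra of degree $n$. Let $\bG$ be the supergroup of units of the superalgebra $B\otimes C(\Nm)$. It is a form of $\GL_{n|n}$. Take the maximal torus given by a maximal \'etale subalgebra of $B$, and identify $B_k$ with the matrix algebra so that this subalgebra becomes diagonal. Choose $n_\sigma\in B_k^\times$ such that $e_\sigma$ fixes the matrix units $E_{ij}$. Then $t_{\sigma,\tau}$ is a scalar, and $[t_{\sigma,\tau}]=[B]^{-1}$ by \eqref{eq:conv}.

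The $\ast$-action factors through the Galois group of $K/F$, which exchanges the standard characters $\epsilon_i$ and $\delta_i$. It sends the root $\epsilon_i-\delta_i$ to its negative, so no positive system satisfies (i). We take the positive system $\epsilon_1>\delta_1>\epsilon_2>\dots>\delta_n$ and $\langle\epsilon_i,\gamma\rangle=\langle\delta_i,\gamma\rangle=-i$. Then $\ell=0$ and $R^+=\{\epsilon_i-\delta_i\}$.

Let $\lambda=\sum_i(a_i\epsilon_i+a_i'\delta_i)$ be a highest weight. Put $m_i=a_i+a_i'$ and $I=\{i:\ m_i\ne0\text{ in }F\}$. We have $q_\lambda(E_{ii}\otimes v)=m_i\Nm(v)$ for $v\in C(\Nm)_\od=K$, and
\[\mu=\lambda-\tfrac12\sum_{i\in I}(\epsilon_i-\delta_i).\]
Hence $F_\mu=F$ if and only if $a_i-a_i'$ equals $1$ for $i\in I$ and $0$ for $i\notin I$. In this case, Corollary \ref{cor:central} gives
\[[\bEnd_\bG(W)]=[B]^{-\sum_im_i}\prod_{i\in I}[C(-m_i\Nm)],\]
and $W\cong\Pi W$ if and only if $|I|$ is odd. This exhibits two phenomena.
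\begin{enumerate}
\item Let $F=\bQ$, $K=\bQ(\sqrt{-1})$ and $n=1$. Every odd integer $m_1$ occurs, and $C(-m_1\Nm)$ has underlying quaternion algebra $(-1,-m_1)$. So infinitely many division superalgebras occur, although $G$ is a torus and (ii) holds.
\item For $\lambda=\epsilon_1$, the class is $[B]^{-1}[C(-\Nm)]$. The Tits classes of the $\ast$-invariant weights of $G$ are the even powers of $[B]$. A Clifford class in $\Br(F)$ has order at most two. So if $[B]$ has order four, our class is not the product of such a Tits class and the Clifford class of a quadratic form over $F$.
\end{enumerate}
\end{ex}

\section{Real case}\label{sec:real}

We identify $\BW(\bR)$ with $\bZ/8\bZ$ by sending $[C(q)]$ to the signature of $q$. The quaternions correspond to $4$.

Let $\fg$ be any finite dimensional real Lie superalgebra. Let $G_s$ be the simply connected semisimple real algebraic group attached to a Levi subalgebra of $\fg_\ev$. It acts on $\fg$ and on every finite dimensional $\fg$-module. Choose a maximal torus $T$ of $G_s$ and a positive system of roots of $G_s$. Let $\sigma$ be complex conjugation. Choose $n\in N_{G_s}(T)(\bC)$ such that $e=n\sigma$ preserves the positive system.

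The element $e$ defines a real form $T^\ast$ of $T_\bC$, and $t=e^2$ lies in $T^\ast(\bR)$. Replacing $e$ by $he$ with $h\in T^\ast(\bR)$ replaces $t$ by $h^2t$. The group $T^\ast(\bR)$ is a product of copies of $\bR^\times$, $\bC^\times$ and the circle. So we may assume that $t^2=1$ and that $t$ lies in the maximal split subtorus $T_s$ of $T^\ast$.

The sum of the positive coroots is a cocharacter of $T_s$. We can therefore choose a strictly dominant cocharacter $\gamma$ of $T_s$ which is orthogonal to no nonzero weight of $T_s$ in $\fg_\bC$. Let $\fl\subset\fg_\bC$ be its centralizer. Then $t$ acts trivially on $\fl$, so the fixed points of $e$ form a real form $\fl^e$ of $\fl$. For an irreducible $\fg_\bC$-module $V$, put
\[f_V(z)=\frac{\tr(z|V^\tp)}{\dim V^\tp}\quad(z\in\fl_\ev),\qquad q_V(x)=\tfrac12f_V([x,x])\quad(x\in\fl_\od).\]

\begin{thm}\label{thm:real}
Let $V$ be a finite dimensional irreducible $\fg_\bC$-module. Let $W$ be an irreducible real $\fg$-submodule of $V$, and put $D=\bEnd_\fg(W)$.
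\begin{enumerate}
\item The form $f_V$ determines $V$ up to parity change, and $f_{\bar V}(z)=\overline{f_V(ez)}$.
\item If $f_V$ is not real on $\fl^e_\ev$, then $D=\bC$ when $q_V$ has even rank, and $D$ is the complex Clifford superalgebra on one generator when $q_V$ has odd rank.
\item If $f_V$ is real on $\fl^e_\ev$, then $D$ is central over $\bR$, and $t$ acts on $V^\tp$ by a scalar $(-1)^\kappa$. We have
\[[D]=4\kappa-\operatorname{sign}\bigl(q_V|_{\fl^e_\od}\bigr)\quad\text{in }\bZ/8\bZ .\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be the direct sum of the adjoint module and of the finitely many modules under consideration, regarded as real modules. Let $\rho$ denote the action on $Y$. Let $G\subset\GL(Y_\ev)\times\GL(Y_\od)$ be the smallest algebraic subgroup whose Lie algebra contains $\rho(\fg_\ev)$. It is connected, and its formation commutes with complexification. It preserves every subspace and fixes every tensor which $\fg_\ev$ does. Hence $(G,\fg_\od)$, with the bracket $\rho([x,y])$, is a Harish-Chandra pair. The corresponding supergroup $\bG$ acts on $Y$ and $Y_\bC$ with the same submodules and endomorphisms as $\fg$.

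By Chevalley's theorem \cite[Section 7.9]{Borel}, we have $[\Lie G,\Lie G]=\rho([\fg_\ev,\fg_\ev])$. So the image of $\Lie G_s$ is a Levi subalgebra of $\Lie G$, and the image of $\gamma$ is admissible. Let $L$ be its centralizer in $G_\bC$. For $\mu=\mu(V)$, we have $f_V=d\mu\circ\rho$ by \eqref{eq:trace}.

We claim that a character $\chi$ of $L$ with $d\chi(\rho(\fl_\ev))=0$ is trivial. The Lie algebra of the group $(\ker\chi)\cdot[G,G]_\bC$ contains $\rho(\fl_\ev)$ and all eigenspaces of $\gamma$ in $\Lie G_\bC$ of nonzero degree. By minimality, this group is $G_\bC$. Taking $\gamma$-fixed vectors in the Lie algebras gives $\Lie L\subset\ker d\chi+\rho(\fl_\ev)=\ker d\chi$, which proves the claim.

Thus $f_V$ determines $\mu$, and $\mu$ is $\ast$-invariant if and only if $f_V$ is real on $\fl^e_\ev$. Now (1) follows from Theorem \ref{thm:class}, and (2) follows from Theorem \ref{thm:BW} with $F_\mu=\bC$. Since $t$ acts trivially on $\fl_\od$ and $t^2=1$, Corollary \ref{cor:central} gives (3).
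\end{proof}

\end{document}
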